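\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Partitioning coloured graphs by cutting a depth-first search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pokrovskiy proved that every red-blue coloured complete graph can be partitioned into $k$ red paths and a blue balanced complete $(k+1)$-partite graph. We give a very short proof of this theorem: record a depth-first search of the red graph as a word, and slide $k$ cuts along the word until the pieces have equal weight. Two further lemmas give Pokrovskiy's stronger theorem for colourings which are connected in red.

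We also give a short deduction of the formula $R(P_n,P_\ell^k)=k(n-1)+\left\lfloor \frac{\ell}{k+1}\right\rfloor$ for $k+1\leq \ell\leq n$. The case $\ell=n$ was the main application of the partitioning theorems.
\end{abstract}

\section{Introduction}
The \emph{Ramsey number} $R(G,H)$ is the least $N$ such that, however the edges of $K_N$ are coloured red and blue, a red $G$ or a blue $H$ appears. Exact values are rare. A classical one concerns the path $P_n$ on $n$ vertices.

\begin{theorem}[Gerencs\'er and Gy\'arf\'as, \cite{GG}]\label{PathRamsey}
If $2\leq \ell\leq n$, then $R(P_n,P_\ell)=n+\lfloor \ell/2\rfloor-1$.
\end{theorem}

One way to bound a Ramsey number is to split all the vertices among a few monochromatic subgraphs, since one of these must then be large. Results of this kind are surveyed in~\cite{Survey}. We are concerned with a theorem in which the red subgraphs are paths and the blue subgraph is a complete multipartite graph which is \emph{balanced}, meaning that its parts have equal order. Paths and parts are allowed to be empty.

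\begin{theorem}[Pokrovskiy, \cite{Pok}]\label{Main}
For every $k\geq 1$, each red-blue colouring of the edges of $K_n$ admits a partition of the vertices into $k$ red paths and a blue balanced complete $(k+1)$-partite graph.
\end{theorem}

Pokrovskiy obtained this from a stronger result about colourings whose red graph is connected.

\begin{theorem}[Pokrovskiy, \cite{Pok}]\label{Tree}
For every $k\geq 2$, each red-blue colouring of the edges of $K_n$ which is connected in red admits a partition of the vertices into a red tree with at most $k$ leaves and a blue balanced complete $(k+1)$-partite graph.
\end{theorem}

In the arXiv version of~\cite{Pok}, whose numbering we use, this is Theorem~1.8. It is printed there with $k\geq1$ and $k+2$ parts, but that is a misprint, and the proof produces $k+1$ parts. Indeed $k+2$ parts are impossible when the red graph is a star with $k+1$ leaves: a nonempty red tree with at most $k$ leaves then misses between $1$ and $k+1$ vertices, and the whole vertex set is not a blue clique.

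If a tree is not a path, then deleting a leaf together with the vertices of degree two leading to it lowers the number of leaves by one. So a tree with at most $k+1$ leaves splits into $k$ paths, and Theorem~\ref{Tree} has the following consequence.

\begin{corollary}[Pokrovskiy, \cite{Pok}]\label{Connected}
For every $k\geq 1$, each red-blue colouring of the edges of $K_n$ which is connected in red admits a partition of the vertices into $k$ red paths and a blue balanced complete $(k+2)$-partite graph.
\end{corollary}

The proof of these results in~\cite{Pok} chooses a tree and $2k+1$ sets subject to eleven conditions, establishes seven claims about them, and finishes with a separate inductive lemma having six hypotheses. The purpose of this paper is to give simpler proofs. Theorem~\ref{Main} will follow in a few lines from one observation about words (Lemma~\ref{Advance}), without passing through Theorem~\ref{Tree}. Theorem~\ref{Tree} needs two more lemmas. Neither proof relies on any outside result.

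The case $k=1$ of Theorem~\ref{Main} already has short proofs. Pokrovskiy~\cite{PokCycles} gave one, and the argument closest to ours is that of Ben-Eliezer, Krivelevich, and Sudakov~\cite{BKS}, who stop a depth-first search at the moment when it has equally many finished and unvisited vertices. Depth-first search was later used by Kor\'andi, Mousset, Nenadov, \v{S}kori\'c, and Sudakov~\cite{KMNSS} to cover most of a graph whose complement has no large balanced complete multipartite subgraph. What we add is a way of choosing $k$ moments in a single search so that all $k+1$ parts are exactly equal. For Theorem~\ref{Tree} we also borrow an idea from~\cite{Pok}: the extremal choice in Lemma~\ref{PathLemma} is the one used for Theorem~2.1 of that paper, applied only to paths.

The \emph{$k$th power} $P_\ell^k$ of a path has vertices $1,\dots,\ell$, two of them being adjacent if they differ by at most $k$. Pokrovskiy used his partitions to prove the case $\ell=n$ of the next theorem, which had been conjectured by Allen, Brightwell, and Skokan~\cite{ABS}. Allowing $\ell<n$ makes an induction possible and shortens this deduction too.

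\begin{theorem}\label{Power}
If $k\geq 1$ and $k+1\leq \ell\leq n$, then
$$R(P_n,P_\ell^k)=k(n-1)+\left\lfloor\frac{\ell}{k+1}\right\rfloor.$$
\end{theorem}

Section~\ref{SecPrelim} introduces the words that we work with. Theorems~\ref{Main} and~\ref{Tree} are proved in Section~\ref{SecPartition}, and Theorem~\ref{Power} in Section~\ref{SecRamsey}. Section~\ref{SecRemarks} contains some remarks.

\section{Preliminaries}\label{SecPrelim}
Given a colouring, we write $G$ for the spanning graph of red edges. Disjoint sets are the parts of a blue complete multipartite graph exactly when $G$ has no edge between any two of them.

A \emph{double word} is a finite sequence in which every letter that is used occurs exactly twice. The \emph{weight} $w(Z)$ of a word $Z$ is the number of letters which occur twice in $Z$. A \emph{$k$-cutting} of a double word $W$ is a way of writing it as a concatenation $W=W_0W_1\dots W_k$ of possibly empty \emph{pieces}. We put $w_i=w(W_i)$, and we call the boundary between $W_{i-1}$ and $W_i$ \emph{cut~$i$}. The cutting is \emph{monotone} if $w_0\leq w_1\leq\dots\leq w_k$, and \emph{balanced} if all the $w_i$ are equal. To \emph{advance} cut $i$ is to transfer the first symbol of $W_i$ to the end of $W_{i-1}$.

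\begin{lemma}\label{Advance}
If a monotone cutting of a double word has $w_{i-1}<w_i$, then cut $i$ can be advanced, and the resulting cutting is monotone.
\end{lemma}
\begin{proof}
Since $w_i>0$, the piece $W_i$ has a first symbol. If this is the first occurrence of its letter in $W$, then transferring it leaves $w_{i-1}$ unchanged and lowers $w_i$ by at most one. If it is the second occurrence, then transferring it leaves $w_i$ unchanged and raises $w_{i-1}$ by at most one. In both cases the weights stay in order.
\end{proof}

Our words come from \emph{depth-first search}. This procedure keeps a stack of vertices of a graph $G$, initially empty, and repeats the following step until every vertex has been pushed and popped. If the stack is empty, push any unvisited vertex. Otherwise, push an unvisited neighbour of the top vertex if there is one, and pop the top vertex if there is none. Writing down each vertex when it is pushed and again when it is popped produces a double word, which we call a \emph{search word} of $G$. At all times the stack, read from bottom to top, is a path in $G$.

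\begin{lemma}\label{Search}
Let $W_0\dots W_k$ be a cutting of a search word of $G$. Let $A_i$ be the set of vertices occurring twice in $W_i$, and let $S_i$ be the stack at cut $i$. Then $A_0,\dots,A_k$ partition $V(G)\setminus(S_1\cup\dots\cup S_k)$, and $G$ has no edge between $A_i$ and $A_j$ for $i<j$.
\end{lemma}
\begin{proof}
A vertex belongs to $S_i$ exactly when cut $i$ separates its two occurrences, which gives the first statement. If $x\in A_i$ and $y\in A_j$ with $i<j$, then $y$ was still unvisited when $x$ was popped, so $xy$ is not an edge.
\end{proof}

\section{Partitioning coloured complete graphs}\label{SecPartition}
We can prove the main theorem at once.

\begin{proof}[Proof of Theorem~\ref{Main}]
Take a search word of $G$. Placing all $k$ cuts at its beginning gives a monotone cutting, with weights $0,\dots,0,n$. Among all monotone $k$-cuttings, choose one for which the sum of the positions of the cuts is largest. By Lemma~\ref{Advance} it is balanced. So the sets $A_0,\dots,A_k$ of Lemma~\ref{Search} are the parts of a blue balanced complete $(k+1)$-partite graph.

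Every other vertex is, for exactly one $i\in\{1,\dots,k\}$, pushed during $W_{i-1}$ and still on the stack at cut $i$. For fixed $i$ these vertices form a top segment of $S_i$, and so a red path.
\end{proof}

If $G$ is connected, then the stacks in this proof share their bottom vertex and form a tree with at most $k+1$ leaves. For Theorem~\ref{Tree} we have to save one leaf. We do this by first removing a path $P$, and then arranging that the first and last stacks continue $P$ at its two ends. The next lemma finds a path with enough room at both ends.

\begin{lemma}\label{PathLemma}
Let $G$ be a connected graph with no spanning path. Then there are a path $P$ with ends $v_1,v_2$ (possibly equal), an integer $c\geq1$, and disjoint sets $B_1,B_2$, each a union of components of $G-P$, with the following properties.
\begin{enumerate}[\normalfont (a)]
\item Every component in $B_i$ contains a neighbour of $v_i$.
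\item $c\leq |B_i|\leq 2c$.
\item The largest component of $G-P$ outside $B_1\cup B_2$ has order $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a nonempty path $Q$ so as to minimise first the order $c$ of a largest component of $G-Q$, then the number of components of order $c$, and then $|Q|$. Let $C$ be a component of order $c$. By the first two requirements,
\begin{equation}\label{NoExtension}
\text{no path contains all the vertices of $Q$ and also a vertex of $C$.}
\end{equation}
So the ends $x_1,x_2$ of $Q$ have no neighbours in $C$. As $G$ is connected, some inner vertex $z$ of $Q$ does have one.

Delete the inner vertices of $Q$ from $G$, and let $C_i$ be the component containing $x_i$ in what remains. It is disjoint from $C$. If $C_1=C_2$, then a path from $x_1$ to $x_2$ in $C_1$ closes $Q$ into a cycle avoiding $C$. Going round this cycle so as to finish at $z$, and then stepping into $C$, contradicts~(\ref{NoExtension}). Hence $C_1\neq C_2$. It follows that $C_i$ is the only component of $G-(Q-x_i)$ which is not a component of $G-Q$. The minimality of $|Q|$ therefore gives $|C_i|\geq c$.

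Now do the following for $i=1,2$. If $|C_i|=c$, remove $x_i$ from the path and put $B_i=C_i$. If $|C_i|>c$, keep $x_i$ on the path. In this case $C_i-x_i$ has at least $c$ vertices, and it is a union of components of $G-Q$, each adjacent to $x_i$ and of order at most $c$. Let $B_i$ be a minimal union of these with $|B_i|\geq c$, so that $|B_i|<2c$. The path $P$ which is left satisfies (a) and (b). All components of $G-P$ have order at most $c$, and $C$ is one of them, so (c) holds as well.
\end{proof}

The components of $G-P$ may be searched in any order. We use this freedom to keep the first and last cuts where we want them. A cut \emph{lies in} a subword if it is inside that subword or at one of its two ends.

\begin{lemma}\label{WordLemma}
Let $k\geq 2$, and let $X,Y,D_1,\dots,D_s$ be double words, no two of which share a letter. Suppose that $w(D_j)\leq w(Y)$ for all $j$, and that
$$w(Y)\leq w(X)\leq w(YD_1\dots D_s).$$
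Then for some $0\leq a\leq b\leq s$ the word
$$W(a,b)=D_1\dots D_a\;X\;D_{a+1}\dots D_b\;Y\;D_{b+1}\dots D_s$$
has a balanced $k$-cutting in which cut $1$ lies in $X$ and cut $k$ lies in $Y$.
\end{lemma}
\begin{proof}
Consider the $k$-cuttings of the words $W(a,b)$ which satisfy the following.
\begin{enumerate}[\normalfont (i)]
\item The cutting is monotone.
\item Cut $1$ lies in $X$, and cut $k$ lies in $Y$, splitting it as $Y=Y^-Y^+$.
\item If $b<s$, then cut $k-1$ is at or before the start of $Y$, and $w(Y^-)\leq w(D_{b+1})$.
\end{enumerate}
One example has $a=b=0$, $W_{k-1}=X$, $W_k=YD_1\dots D_s$, and all other pieces empty. Choose such a cutting to maximise first $a+b$, and then the sum of the positions of the cuts.

\begin{claim}\label{Strict}
If $b<s$, then $w(Y^-)<w(D_{b+1})$.
\end{claim}
\begin{proof}
Put $D=D_{b+1}$ and suppose that $w(Y^-)=w(D)$. By (iii), $W_{k-1}$ ends with $Y^-$, while $W_k$ begins with $Y^+D$. Exchange $Y$ and $D$ as follows, where the bar marks cut $k$:
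$$\dots Y^-\mid Y^+D\dots\quad\longrightarrow\quad\dots D\mid Y\dots.$$
This does not change $w_{k-1}$. It does not lower $w_k$, because $w(Y^+)+w(D)=w(Y^+)+w(Y^-)\leq w(Y)$. We obtain a cutting of $W(a,b+1)$ satisfying (i)--(iii), contrary to the choice of $a+b$.
\end{proof}

Suppose that the cutting is not balanced, and let $i$ be the largest index with $w_{i-1}<w_i$. Advancing cut $i$ preserves (i) by Lemma~\ref{Advance}, and it preserves the inequality in (iii) by Claim~\ref{Strict}. By maximality it must violate one of the restrictions on the positions of the cuts. This leaves three cases.

\textbf{Case 1:} $i=k$, and cut $k$ is at the end of $Y$. As $w_k>0$, we have $b<s$. But $w(Y^-)=w(Y)\geq w(D_{b+1})$, contradicting Claim~\ref{Strict}.

\textbf{Case 2:} $i=k-1$, $b<s$, and cut $k-1$ is at the start of $Y$. Then Claim~\ref{Strict} gives $w_{k-1}=w(Y^-)<w(D_{b+1})\leq w_k$, contradicting the choice of $i$.

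\textbf{Case 3:} $i=1$, and cut $1$ is at the end of $X$. Then $w_1>w_0\geq w(X)$, so $W_1$ is heavier than $Y$ and than every $D_j$. Since $W_1$ does not extend beyond $Y$, it follows that $a<b$ and that $W_1$ begins with the whole of $D=D_{a+1}$. Deleting a symbol lowers a weight by at most one, so we can write $X=X^-X^+$ with $w(X^+)=w(D)$. Exchange $X$ and $D$ as follows, where the bar marks cut $1$:
$$\dots X\mid D\dots\quad\longrightarrow\quad\dots DX^-\mid X^+\dots.$$
This does not change $w_1$. It does not raise $w_0$, because $w(D)+w(X^-)=w(X^+)+w(X^-)\leq w(X)$. We obtain a cutting of $W(a+1,b)$ satisfying (i)--(iii), contrary to the choice of $a+b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tree}]
If $G$ has a spanning path, take it as the tree. Otherwise apply Lemma~\ref{PathLemma}, and assume by symmetry that $|B_1|\geq|B_2|$. Since $G$ is connected, each component of $G-P$ has a vertex with a neighbour on $P$. Search each component starting from such a vertex, using a neighbour of $v_i$ for the components in $B_i$. Let $X$ and $Y$ be concatenations of the search words of the components in $B_1$ and $B_2$ respectively, and let $D_1,\dots,D_s$ be the search words of the other components. By (b) and (c),
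$$\max_j w(D_j)=c\leq w(Y)\leq w(X)\leq 2c\leq w(YD_1\dots D_s).$$
So Lemma~\ref{WordLemma} gives a balanced $k$-cutting of some $W(a,b)$, with cut $1$ in $X$ and cut $k$ in $Y$. The word $W(a,b)$ is a search word of $G-P$. By Lemma~\ref{Search}, the vertices outside $P$ and the stacks $S_1,\dots,S_k$ form a blue balanced complete $(k+1)$-partite graph.

Let $T$ be obtained from $P$ by adding the vertices of $S_1\cup\dots\cup S_k$, each joined to the vertex directly beneath it on the stack. For a bottom vertex use instead a fixed neighbour on $P$, taking $v_i$ if the vertex is in $B_i$. Each vertex is pushed only once, so this is well defined, and $T$ is a red tree. Since $S_1\subseteq B_1$ and $S_k\subseteq B_2$, the three paths $S_1$, $P$, and $S_k$ join up into a single path in $T$. Every leaf of $T$ is an end of this path or the top of one of $S_2,\dots,S_{k-1}$. Hence $T$ has at most $k$ leaves.
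\end{proof}

\section{Ramsey Numbers}\label{SecRamsey}
Write $K_m^t$ for the complete $t$-partite graph with parts of order $m$. When there is no red $P_n$, any $t-1$ red paths cover at most $(t-1)(n-1)$ vertices. So, as noted in~\cite{Pok}, Theorem~\ref{Main} immediately gives $R(P_n,K_m^t)\leq (t-1)(n-1)+t(m-1)+1$.

We turn to powers of paths. As in~\cite{Pok}, we distinguish cases by the orders of the red components and use Theorem~\ref{PathRamsey} in the last case. Induction on the number of colour classes is also the framework used by Pokrovskiy and Sudakov~\cite{PS} for paths versus general graphs.

\begin{proof}[Proof of Theorem~\ref{Power}]
Let $q=\lfloor \ell/(k+1)\rfloor$ and $H=P_\ell^k$. The lower bound is Burr's construction~\cite{Burr}. Take $k$ red cliques of order $n-1$ and one of order $q-1$, with all edges between them blue. There is no red $P_n$. There is no blue $H$ either, since $H$ contains $q$ disjoint copies of $K_{k+1}$ and each would have to meet the small clique.

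We prove the upper bound by induction on $k$. It is trivial for $k=0$, where $H$ has no edges, and for $k=1$ it is Theorem~\ref{PathRamsey}. Let $k\geq 2$. Then $3q\leq n$, and so $q+1\leq 2q\leq n-1$. Consider a colouring on $k(n-1)+q$ vertices with no red $P_n$.

For $1\leq j\leq k+1$, let the \emph{class} $I_j$ consist of the vertices of $H$ congruent to $j$ modulo $k+1$. Each class has order $q$ or $q+1$, and $|I_{k+1}|=q$. Any $a$ classes induce a copy of $P_{\ell'}^{a-1}$ in $H$, where $a\leq\ell'\leq \ell$ and $\lfloor \ell'/a\rfloor$ is the order of the smallest of them. So the induction hypothesis gives the following.
\begin{itemize}
\item[$(*)$] For $1\leq a\leq k$, the subgraph of $H$ induced by any $a$ classes embeds in blue into any set of at least $(a-1)(n-1)+q+1$ vertices. One vertex fewer suffices if $I_{k+1}$ is among the classes.
\end{itemize}
Edges between different red components are blue. So it is enough to divide $H$ into induced subgraphs and to embed these separately into disjoint unions of red components.

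Suppose first that some union of red components has order $(a-1)(n-1)+x$, where $a\geq 1$ and $q<x\leq n-1$. Then $a\leq k$, and at least $(k-a)(n-1)+q$ vertices lie outside the union. By $(*)$ we can embed $I_1\cup\dots\cup I_a$ inside it and the other $k+1-a$ classes outside it.

We may therefore assume that there is no such union. The red components $C_1,C_2,\dots$ then have orders $|C_i|=a_i(n-1)+x_i$ with $1\leq x_i\leq q$, and we number them so that $a_1\geq a_2\geq\dots$. No partial sum $x_1+\dots+x_j$ exceeds $q$, since the first to do so would be at most $2q\leq n-1$, and $C_1\cup\dots\cup C_j$ would be a union of the excluded kind. Comparing with the total number of vertices gives $\sum a_i=k$ and $\sum x_i=q$.

\textbf{Case 1:} $a_1\geq 2$. Put $a=a_1$. By Corollary~\ref{Connected}, $C_1$ splits into $a-1$ red paths and a blue balanced complete $(a+1)$-partite graph. The latter has at least $|C_1|-(a-1)(n-1)\geq n$ vertices, so it contains $P_n^{a}$, and we embed $I_1\cup\dots\cup I_{a+1}$ in it. If $a<k$, then $(*)$ embeds the remaining $k-a$ classes outside $C_1$, where there are at least $(k-a)(n-1)$ vertices.

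\textbf{Case 2:} $a_1=\dots=a_k=1$, and $a_i=0$ for $i>k$. Divide $I_{k+1}$ into runs $J_1,J_2,\dots$ of consecutive elements, with $|J_i|=x_i$. For $i>k$, place the independent set $J_i$ in $C_i$. For $i\leq k$, the set $I_i\cup J_i$ induces in $H$ a path on at most $2x_i+1$ vertices together with isolated vertices, and it has at most $q+1+x_i\leq|C_i|$ elements. Since $2x_i+1\leq n$ and $|C_i|=n-1+x_i$, Theorem~\ref{PathRamsey} gives a blue path on $2x_i+1$ vertices in $C_i$. So $I_i\cup J_i$ embeds in $C_i$, and we have found a blue $H$.
\end{proof}

\section{Remarks}\label{SecRemarks}
\begin{itemize}
\item The proof of Theorem~\ref{Main} is an algorithm. After one depth-first search, the cuts are advanced at most $2kn$ times in total.

\item The same proof applies to directed graphs if the search follows outgoing edges, as it does in~\cite{BKS}. It shows that every directed graph can be partitioned into $k$ directed paths and sets $A_0,\dots,A_k$ of equal order, with no edge directed from $A_i$ to $A_j$ when $i<j$.

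\item The existence of a balanced cutting is a discrete analogue of theorems on dividing a segment into intervals of equal value, such as that of Avvakumov and Karasev~\cite{AK}. Rounding a continuous solution would normally give only approximate equality. We get exact equality because advancing a cut never changes the weights on both sides of it at once.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABS} P.~Allen, G.~Brightwell, and J.~Skokan. Ramsey-goodness---and otherwise. \emph{Combinatorica}, 33:125--160, 2013.

\bibitem{AK} S.~Avvakumov and R.~Karasev. Equipartition of a segment. arXiv:2009.09862.

\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich, and B.~Sudakov. The size Ramsey number of a directed path. \emph{J. Combin. Theory Ser. B}, 102:743--755, 2012.

\bibitem{Burr} S.~A. Burr. Ramsey numbers involving graphs with long suspended paths. \emph{J. London Math. Soc. (2)}, 24:405--413, 1981.

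\bibitem{GG} L.~Gerencs\'er and A.~Gy\'arf\'as. On Ramsey-type problems. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 10:167--170, 1967.

\bibitem{Survey} A.~Gy\'arf\'as. Vertex covers by monochromatic pieces---a survey of results and problems. arXiv:1509.05539.

\bibitem{KMNSS} D.~Kor\'andi, F.~Mousset, R.~Nenadov, N.~\v{S}kori\'c, and B.~Sudakov. Monochromatic cycle covers in random graphs. arXiv:1712.03145.

\bibitem{PokCycles} A.~Pokrovskiy. Partitioning edge-coloured complete graphs into monochromatic cycles and paths. \emph{J. Combin. Theory Ser. B}, 106:70--97, 2014.

\bibitem{Pok} A.~Pokrovskiy. Calculating Ramsey numbers by partitioning colored graphs. \emph{J. Graph Theory}, 84:477--500, 2017. arXiv:1309.3952.

\bibitem{PS} A.~Pokrovskiy and B.~Sudakov. Ramsey goodness of paths. \emph{J. Combin. Theory Ser. B}, 122:384--390, 2017.

\end{thebibliography}

\end{document}
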